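# One inequality or one negated atom suffices: undecidability and a TBox dichotomy for DL-Lite$_{core}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that query entailment over DL-Lite$_{core}$ is undecidable for a fixed two-axiom TBox and a fixed conjunctive query with one inequality. The same holds with one safely negated atom instead, under the standard open-world semantics. These numbers are optimal. We also determine exactly which DL-Lite$_{core}$ TBoxes make conjunctive queries with inequalities undecidable. For all other TBoxes the data complexity is in coNP. The results also hold for entailment over finite models.

## 1. Introduction

### Setting

A *role* is a binary relation name $R$ or its inverse $R^-$. A *basic concept* is a unary relation name (a *concept name*) or $\exists R$, the domain of a role $R$. A DL-Lite$_{core}$ *TBox* is a finite set of *positive* inclusions $B\sqsubseteq B'$ and *negative* inclusions $B\sqsubseteq\neg B'$ between basic concepts. An *ABox* is a finite nonempty set of facts about individuals. We make the unique name assumption (UNA) unless we say otherwise.

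Queries are Boolean and constant-free. A CQ$^{\ne}$ is a conjunctive query (CQ) that may contain inequalities. A CQ$^\neg$ may contain negated atoms whose variables also occur in positive atoms. A *countermodel* for $(\mathcal T,\mathcal A,q)$ is a model of $\mathcal T$ and $\mathcal A$ in which $q$ is false.

For fixed $\mathcal T$ and $q$, the problem $\mathrm{Ent}(\mathcal T,q)$ asks whether a given ABox has no countermodel. The problem $\mathrm{FinEnt}(\mathcal T,q)$ asks whether it has no finite countermodel.

### Previous results

Entailment of plain CQs is decidable [1]. Gutiérrez-Basulto, Ibáñez-García, Kontchakov and Kostylev [3] proved undecidability for *unions* of CQs with inequalities or safe negation. They also proved it for single queries when *role inclusions* are added to the logic, in which case one inequality suffices. For a single CQ$^{\neq}$ over DL-Lite$_{core}$ itself, they obtained P-hardness with one inequality and coNP-hardness with two, in data complexity. They left decidability open.

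Marcinkowski and Ostropolski-Nalewaja [4] proved undecidability for CQ$^{\ne}$ over DL-Lite$_{core}$, and for CQ$^\neg$ under a partial closed-world assumption. In [5] they removed that assumption. In both papers the TBox and the query are part of the input. Their queries have many components, with inequalities or negated atoms between every two components, and the number of components grows with the instance. To my knowledge these are the strongest previous results.

### New results

**Theorem 1.** There are a CQ $q_{\ne}$ with 16 positive atoms and one inequality, and a CQ $q_\neg$ with 15 positive atoms and one safely negated atom, with the following property. In each row below, $\mathrm{Ent}(\mathcal T,q)$ is $\Sigma^0_1$-complete and $\mathrm{FinEnt}(\mathcal T,q)$ is undecidable.

| | TBox $\mathcal T$ | $q$ | Semantics |
|---|---|---|---|
| (a) | $\mathcal T_0=\{\exists S^-\sqsubseteq\exists S,\ \exists S^-\sqsubseteq\exists P\}$ | $q_{\ne}$ | with UNA |
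| (b) | $\mathcal T_0\cup\{H\sqsubseteq\neg\exists P^-\}$ | $q_{\ne}$ | with or without UNA |
| (c) | $\{\exists S^-\sqsubseteq\exists S,\ H\sqsubseteq\neg\exists P^-\}$ | $q_\neg$ | with or without UNA |

Section 7 shows that the numbers of axioms cannot be lowered.

Our second result classifies all TBoxes. Given $\mathcal T$, let $\mathrm{cl}(B)$ consist of $B$ and all basic concepts reachable from it along positive inclusions. Put
$$E(R)=\{U:\ \exists U\in\mathrm{cl}(\exists R^-)\}.$$
These are the roles that must leave an element entered by $R$. In particular $R^-\in E(R)$.

Define a directed graph $G_{\mathcal T}$. Its vertices are the roles over the signature of $\mathcal T$ that are nonempty in some model of $\mathcal T$. It has an arc $R\to U$ whenever $U\in E(R)\setminus\{R^-\}$. A role is *cyclic* if it lies on a directed cycle, possibly a loop. Roles $R,Q$ are *compatible* if $\exists R^-$ and $\exists Q^-$ intersect in some model of $\mathcal T$.

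Call $\mathcal T$ **wild** if there are compatible cyclic roles $R,Q$ with $|E(R)\cup E(Q)|\ge3$, and **tame** otherwise. Call it **branching** if it is wild with $R=Q$. These properties can be checked in polynomial time, because satisfiability in DL-Lite$_{core}$ can [1].

**Theorem 2.** Let $\mathcal T$ be a DL-Lite$_{core}$ TBox.

1. If $\mathcal T$ is tame, then $\mathrm{Ent}(\mathcal T,q)$ and $\mathrm{FinEnt}(\mathcal T,q)$ are in coNP for every union $q$ of CQ$^{\ne}$s, with or without UNA. They remain decidable when $q$ and the tame TBox are part of the input.
2. If $\mathcal T$ is wild, there is a single CQ$^{\ne}$ $q$ such that $\mathrm{Ent}(\mathcal T,q)$ is $\Sigma_1^0$-complete and $\mathrm{FinEnt}(\mathcal T,q)$ is undecidable. If $\mathcal T$ is branching, $q$ needs only one inequality.

The idea behind Theorem 1 is that the negation of the query is a single rule. We make this rule compute a recurrence along an infinite path whose positions alternately hold pointers and data. The same rule advances the pointers and computes the data.

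Simulating a queue by a recurrence is in the spirit of Celaya and Ruskey [2]. Section 5.2 adapts the "slot" idea of [4].

**Notation.** For a word $\sigma$ of roles, $\sigma(u,v)$ is the CQ saying that a walk labelled $\sigma$ leads from $u$ to $v$. To *store* a table of triples in an ABox, we add for each row $(c_1,c_2,c_3)$ a fresh individual $\rho$ and the facts $T_i(\rho,c_i)$ for $i=1,2,3$. We write
$$\mathrm{Tab}(c_1,c_2,c_3)=\exists\rho\ \ T_1(\rho,c_1)\wedge T_2(\rho,c_2)\wedge T_3(\rho,c_3).$$

## 2. A halving recurrence

Let $\Gamma$ be a finite alphabet with two distinguished *alarm* letters $!_1,!_2$. Let $F:\Gamma^2\to2^\Gamma$ be such that each value is empty, a single non-alarm letter, or $\{!_1,!_2\}$. For a sequence $x_0,x_1,\dots$ write
$$F_t=F(x_{t-1},x_{\lfloor t/2\rfloor}).$$

An *input* is a word $x=x_0\dots x_{n-1}$ of non-alarm letters with $n\ge2$ and $F_t=\emptyset$ for $1\le t<n$. Its *run* proceeds through $t=n,n+1,\dots$ as follows.

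- If $F_t=\{c\}$, set $x_t=c$ and continue.
- If $F_t=\{!_1,!_2\}$, stop and *accept*.
- If $F_t=\emptyset$, stop and *reject*.

Let $N$ be the step at which the run stops, with $N=\infty$ if it never does. Indices $t$ are always finite. The definitions give:

$$\text{If $x$ is not accepted, } 1\le t\le N\text{ and }c\in F_t,\text{ then } t<N\text{ and }c=x_t.\tag{$*$}$$

**Lemma 3.** For some $\Gamma$ and $F$, the set of accepted inputs is $\Sigma_1^0$-complete and is recursively inseparable from the set of rejected inputs.

*Proof.* Fix a deterministic Turing machine whose accepted and rejected sets have these properties. For example, on input $e$ it runs program $e$ on $e$, accepts if the result is 0, and rejects on any other result. We may assume that its tape is infinite to the left only.

Write configurations as words over the alphabet $\Delta$ of tape symbols and state–symbol pairs, with blank $\square$. There is a map $g:\Delta^3\to\Delta$ such that the successor of a configuration $C$ is obtained by applying $g$ to the consecutive length-three windows of $\square\square C\square$.

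Define a transducer with state set $\Delta^2$ that writes two symbols for each symbol read. In state $(a,b)$ it acts as follows.

- On $c\in\Delta$, it writes $g(a,b,c)\,\circ$ and enters $(b,c)$.
- On the separator $\#$, it writes $g(a,b,\square)\,\#$ and enters $(\square,\square)$.
- On the padding symbol $\circ$, it writes $\circ\circ$ and keeps its state.

Given an initial configuration $C_0$, put $m=|C_0|+1$ and $y_0\dots y_{2m-1}=\star^mC_0\#$, where $\star$ is a new symbol. Put $r_s=(\square,\square)$ for $s\le m$. For $s=m,m+1,\dots$, let the transducer read $y_s$ in state $r_s$, write $y_{2s}y_{2s+1}$, and enter $r_{s+1}$. By induction on $k$, up to the halting configuration, the symbols with indices in $[2^km,2^{k+1}m)$ spell $C_k\#$ after deletion of $\circ$. Here $C_k$ is the $k$-th configuration.

Let $\Gamma$ consist of the alarms and all triples (symbol, transducer state, bit), and put $x_t=(y_t,\,r_{\lceil t/2\rceil},\,t\bmod2)$. Let $F(a,b)=\emptyset$ if $a$ or $b$ is an alarm. For $a=(\cdot,r,\varepsilon)$ and $b=(y,\cdot,\cdot)$, define $F(a,b)$ as follows.

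- It is $\emptyset$ if $y=\star$ or $y$ carries the rejecting state.
- It is $\{!_1,!_2\}$ if $y$ carries the accepting state.
- Otherwise, let the transducer, reading $y$ in state $r$, write $y'y''$ and enter $r'$. Then $F(a,b)$ is $\{(y',r,0)\}$ if $\varepsilon=1$, and $\{(y'',r',1)\}$ if $\varepsilon=0$.

The word $x_0\dots x_{2m-1}$ is an input, because $y_{\lfloor t/2\rfloor}=\star$ for $t<2m$. Since $x_{t-1}$ contains $r_{\lfloor t/2\rfloor}$, its run produces the sequence $(x_t)$. The run inspects $y_m,y_{m+1},\dots$ in order, so it accepts or rejects exactly when the machine does. ∎

Fix such $\Gamma$ and $F$. Call a pair $(\mathcal T,q)$ **hard** if one can compute from each input $x$ an ABox such that:

- **(H1)** if $x$ is accepted, there is no countermodel;
- **(H2)** otherwise there is a countermodel satisfying UNA, which is finite if $x$ is rejected.

For a hard pair, $\mathrm{Ent}(\mathcal T,q)$ is $\Sigma^0_1$-hard. It belongs to $\Sigma_1^0$ as a case of first-order entailment. Moreover $\mathrm{FinEnt}(\mathcal T,q)$ separates accepted from rejected inputs, so it is undecidable. It therefore suffices to prove hardness.

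## 3. Proof of Theorem 1

Let $\theta(v,z)$ be the following formula, with all other variables existentially quantified:
$$\begin{aligned}
&S(u_0,u_1)\wedge S(u_1,u_2)\wedge S(u_2,u_3)\wedge S(u_3,v)\wedge PSS(u_0,z)\\
&\quad\wedge\ PP(u_2,c_1)\wedge PP(u_3,c_2)\wedge P(z,c_3)\wedge\mathrm{Tab}(c_1,c_2,c_3).
\end{aligned}$$
It has 15 atoms. The two queries are
$$q_{\ne}=\exists v,z,y\ \ \theta(v,z)\wedge P(v,y)\wedge y\ne z,\qquad
q_\neg=\exists v,z\ \ \theta(v,z)\wedge\neg P(v,z).$$

The ABox $\mathcal A_x$ uses individuals $c,\bar c$ for $c\in\Gamma$, and $p_t,d_t$ for $t<n$. It contains:

1. $S(a,b)$ and $P(a,\bar a)$ for all $a,b\in\Gamma$, and the fact $H(!_1)$;
2. a stored table with the rows $(\bar a,b,\bar c)$ for $c\in F(a,b)$, and the rows $(a,\bar b,c)$ for all $a,b,c\in\Gamma$;
3. the $S$-path $p_0,d_0,p_1,d_1,\dots,p_{n-1},d_{n-1}$, and for $t<n$ the facts
$$P(p_t,d_{\lfloor t/2\rfloor}),\qquad P(d_t,x_t).\tag{1}$$

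Call a structure *closed* if $\theta(v,z)$ implies $P(v,z)$ in it.

**Lemma 4.** Suppose $x$ is accepted. Every closed model of $\mathcal A_x$ and $\exists S^-\sqsubseteq\exists S$, with or without UNA, has an element $v$ satisfying both $\theta(v,!_1)$ and $\theta(v,!_2)$.

*Proof.* Extend the path to an infinite $S$-walk $p_0,d_0,p_1,d_1,\dots$ in the model. Its elements need not be distinct. Let $n\le t\le N$, assume (1) for all smaller indices, and put $s=\lfloor t/2\rfloor$. Then $1\le s<t$.

First, $\theta(p_t,d_s)$ holds. Take $(u_0,\dots,u_3)=(p_{t-2},d_{t-2},p_{t-1},d_{t-1})$. The $PSS$-walk is $p_{t-2},d_{s-1},p_s,d_s$, and the row is $(x_{\lfloor(t-1)/2\rfloor},\bar x_{t-1},x_s)$. Closedness gives $P(p_t,d_s)$.

Next, $\theta(d_t,c)$ holds for each $c\in F_t$. Take $(u_0,\dots,u_3)=(d_{t-2},p_{t-1},d_{t-1},p_t)$. The $PSS$-walk is $d_{t-2},x_{t-2},c,c$, and the row is $(\bar x_{t-1},x_s,\bar c)$.

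For $t<N$, closedness gives $P(d_t,x_t)$, which continues the induction. For $t=N$, take $v=d_N$. ∎

**Lemma 5.** Suppose $x$ is not accepted. Then $\mathcal A_x$ and the TBox in (b) have a closed model with UNA in which $P$ is a partial function. It is finite if $x$ is rejected.

*Proof.* Take items 1 and 2 of the ABox. Add an $S$-path $p_0,d_0,p_1,\dots$ of distinct elements $p_t$ ($t\le N$) and $d_t$ ($t<N$), with their $P$-edges as in (1). If $N<\infty$, also add an element $\omega$ with $S(p_N,\omega)$, $S(\omega,\omega)$ and $P(\omega,\omega)$.

Both positive inclusions hold. The negative one holds because no $x_t$ is an alarm. The relation $P$ is a partial function.

Consider a match of $\theta(v,z)$. The element $u_3$ has a $PP$-successor occurring in the table, so it is some $p_t$ or $d_t$. It also ends an $S$-walk of length three, so $t\ge1$.

*Case $u_3=p_t$.* Then $u_2=d_{t-1}$ and $(c_1,c_2)=(\bar x_{t-1},x_{\lfloor t/2\rfloor})$. Hence $c_3=\bar c$ for some $c\in F_t$. By $(*)$, $t<N$ and $c=x_t$, so $v=d_t$. The only $P$-predecessor of $\bar c$ is $c$. Thus $z=x_t$, and $P(v,z)$ holds.

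*Case $u_3=d_t$.* Then $v=p_{t+1}$ and $u_0=p_{t-1}$. So $z$ lies two $S$-steps after $d_{\lfloor(t-1)/2\rfloor}$. Since $\lfloor(t+1)/2\rfloor\le t<N$, this means $z=d_{\lfloor(t+1)/2\rfloor}$. Again $P(v,z)$ holds. ∎

Both queries are false in the model of Lemma 5. This proves (H2) in all three cases.

For (H1), suppose that $x$ is accepted and a countermodel exists. In case (c) it is closed by the definition of $q_\neg$. In cases (a) and (b), suppose $\theta(v,z)$ holds. Then $v$ has an $S$-predecessor, and hence a $P$-successor. Since $q_{\ne}$ is false, every $P$-successor of $v$ equals $z$. So the countermodel is closed, and $v$ determines $z$.

Now apply Lemma 4. In case (a) we get $!_1={!_2}$, contradicting UNA. In cases (b) and (c) we get $P(v,!_1)$, contradicting $H(!_1)$ and the negative inclusion. This proves Theorem 1. ∎

## 4. Tame TBoxes

We prove Theorem 2(1). Let $\mathcal T$ be tame, and let $r$ be the number of roles over its signature. Every cyclic role $R$ has $|E(R)|=2$. So it has exactly one successor in $G_{\mathcal T}$, and that successor is cyclic. Also $E(R)=E(Q)$ for compatible cyclic $R,Q$. The constants hidden in $O(\cdot)$ below are computable from $\mathcal T$ and $q$.

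Let $\mathcal I$ be a countermodel for $(\mathcal T,\mathcal A,q)$. We extract from it a countermodel $\mathcal J$ of simple shape.

**Repairs.** Start with the named elements, their concept names in $\mathcal I$, and the edges of $\mathcal A$. A named element *demands* each role $U$ of $\mathcal T$ for which it satisfies $\exists U$ in $\mathcal I$. A *defect* is a pair $(d,U)$ such that $d$ demands $U$ but has no outgoing $U$-edge in $\mathcal J$ yet.

To *repair* it, choose an edge $U(d,e)$ of $\mathcal I$ and add it, with $e$, to $\mathcal J$. Give $e$ the concept names in $\mathrm{cl}(\exists U^-)$, and let $e$ demand all roles in $E(U)$. Every demand is met in $\mathcal I$, so a repair is always possible.

If no defects remain, $\mathcal J$ is a countermodel. Indeed, the basic concepts of $\mathcal T$ true at an element are exactly those given by its concept names and demands, and this set is closed under the positive inclusions. The negative inclusions and the falsity of $q$ are inherited from $\mathcal I$, because all elements and facts of $\mathcal J$ belong to $\mathcal I$.

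**First phase.** Repair defects with non-cyclic roles until none remain. Repairing $(d,U)$ creates only defects $(e,U')$ with $U\to U'$. The non-cyclic roles induce an acyclic graph, so this phase takes $O(|\mathcal A|)$ steps. Let $K_0$ be the resulting domain. All later defects have cyclic roles.

**Second phase.** While an element of $K_0$ has a defect, repair it. If the element entered is new to $\mathcal J$, it has exactly one defect. Repair that too, and continue in this way. The resulting *thread* either is infinite or stops on entering an element $e$ already in $\mathcal J$.

Suppose it enters such an $e\notin K_0$ by the role $R$. Then $e$ was first entered by a cyclic role $Q$ and has edges for both roles of $E(Q)$. The element $e$ witnesses in $\mathcal I$ that $R$ and $Q$ are compatible. Thus $E(R)=E(Q)$, and no defect arises.

So between threads all defects lie in $K_0$. Each thread permanently removes one of at most $r|K_0|$ possible defects there. After $O(|\mathcal A|)$ threads, no defects remain.

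Let $K$ be $K_0$ together with the endpoints of the finite threads. Cutting the threads at $K$ gives $O(|\mathcal A|)$ *segments*. Each starts in $K$ and either ends in $K$ or is infinite. Its interior elements have no other edges. Its roles and interior concept names repeat along a cycle of $G_{\mathcal T}$, with some period $\pi\le r$, and are determined by its first role.

**Finite segments.** Let $k$ bound the number of variables in a disjunct of $q$. If a finite segment has more than $k+\pi$ interior elements, shorten it by one period. Each remaining element satisfies the same basic concepts, so we still have a model.

A match of $q$ in the new structure would miss an interior element of the shortened segment. With that element deleted, the new structure embeds injectively into the old one. Hence $q$ remains false. We may therefore assume that every finite segment has at most $k+r$ interior elements.

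**Infinite segments.** In any structure of this shape, if $q$ has a match, it has one that uses only the first $k(r+1)$ interior elements of each infinite segment. Indeed, whenever $\pi+1$ consecutive unused interior elements precede used ones, shift all later used elements of that segment back by $\pi$. This preserves all atoms and inequalities of the match.

**Algorithm.** Guess a structure with $O(|\mathcal A|)$ elements, the interpretation of the individuals, and the starting element and first role of each infinite segment. Check $\mathcal A$, and check $\mathcal T$ at the guessed elements, taking the first edges of the infinite segments into account. The interior elements of those segments satisfy $\mathcal T$ automatically. Finally, check that $q$ is false in the truncation described above.

For fixed $\mathcal T$ and $q$, this is an NP procedure for non-entailment. It is a decision procedure when they vary. If $\mathcal I$ is finite, no infinite segments arise, so forbidding them gives the procedure for finite entailment. UNA was not used in the argument. ∎

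## 5. Two further reductions

An arbitrary wild TBox may forbid pointers from ending on the path, and it may fail to branch at all. We handle these two obstacles separately.

### 5.1 A sorted version of Theorem 1(a)

Call a structure *sorted* if its domain splits into *nodes*, *tips* and *rows* so that:

- $S$ leads from nodes to nodes, $P$ from nodes to tips, and each $T_i$ from rows to tips;
- every node has an $S$-successor, an $S$-predecessor and a $P$-successor;
- every tip has a $P$-predecessor.

Write $u\sim w$ for $PP^-(u,w)$. Let $\theta'(v,z)$ be the following formula, with $u_6=v$ and all other variables existentially quantified:
$$\begin{aligned}
&\bigwedge_{i=0}^{5}S(u_i,u_{i+1})\wedge u_0\sim w_0\wedge u_3\sim w_1\wedge u_4\sim w_2\wedge SSS(w_0,w_3)\\
&\quad\wedge\ P(w_3,z)\wedge\bigwedge_{i=1}^3SP(w_i,c_i)\wedge\mathrm{Tab}(c_1,c_2,c_3).
\end{aligned}$$
Put $q'=\exists v,z,y\ \ \theta'(v,z)\wedge P(v,y)\wedge y\ne z$.

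**Lemma 6.** The pair $(\mathcal T_0,q')$ is hard, with sorted countermodels in (H2).

*Proof.* The ABox contains:

1. $S(o,g_c)$, $S(g_c,h_c)$, $S(h_c,o)$, $P(g_c,c)$ and $P(h_c,\bar c)$ for all $c\in\Gamma$, and the fact $P(o,o')$;
2. a stored table with the rows $(\bar a,b,\bar c)$ for $c\in F(a,b)$, and all rows in $\Gamma^3$;
3. the $S$-path $p_0,k_0,d_0,\dots,p_{n-1},k_{n-1},d_{n-1}$, and for $t<n$ the facts
$$P(p_t,\tau_{\lfloor t/2\rfloor}),\qquad P(k_t,\tau_t),\qquad P(d_t,x_t).\tag{2}$$

Thus $p_t$ points to $k_{\lfloor t/2\rfloor}$ by sharing its tip.

**(H1).** Suppose $x$ is accepted and take a countermodel. As in Section 3, $\theta'(v,z)$ implies $P(v,z)$, and $v$ determines $z$. Extend the path to an infinite walk, and choose a $P$-successor $\tau_t$ of each further $k_t$.

Let $n\le t\le N$, assume (2) for smaller indices, and put $s=\lfloor t/2\rfloor$. In the following matches, $u_0,\dots,u_5$ are the six positions preceding $v$.

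- $\theta'(p_t,\tau_s)$ holds with $(w_0,w_1,w_2,w_3)=(k_{s-1},k_{\lfloor(t-1)/2\rfloor},k_{t-1},k_s)$ and a row in $\Gamma^3$. Hence $P(p_t,\tau_s)$.
- For each $c\in F_t$, $\theta'(d_t,c)$ then holds with $(w_0,w_1,w_2,w_3)=(g_{x_{t-2}},g_{x_{t-1}},k_s,g_c)$ and the row $(\bar x_{t-1},x_s,\bar c)$.

For $t<N$ this proves (2). For $t=N$ it gives $!_1={!_2}$, contradicting UNA.

**(H2).** Take items 1 and 2. Add the path on distinct nodes $p_t$ ($t\le N$) and $k_t,d_t$ ($t<N$), with distinct tips $\tau_t$ ($t<N$) and the edges (2). Add a node $\omega^-$ with an $S$-loop and $S(\omega^-,p_0)$. If $N<\infty$, add a node $\omega^+$ with an $S$-loop and $S(p_N,\omega^+)$. Give each of $\omega^\pm$ its own fresh tip.

This is a sorted model in which $P$ is a function on nodes. It remains to show that $\theta'(v,z)$ implies $P(v,z)$.

A *label* of a node is an $SP$-successor of the form $c$ or $\bar c$ with $c\in\Gamma$. The only labelled nodes are $k_t$ (label $x_t$), $g_c$ (label $\bar c$) and $o$ (all labels in $\Gamma$).

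In a match, $w_1,w_2,w_3$ are labelled and $c_2\in\Gamma$. Since $u_4\sim w_2$, the node $u_4$ is $o$, some $p_t$, or some $k_t$. Since $u_3\sim w_1$, the node $u_3$ is neither an $h_c$ nor $\omega^-$. Hence $u_4\notin\{o,p_0\}$. Three cases remain.

*Case $u_4=p_t$, $t\ge1$.* Then $u_3=d_{t-1}$, $w_1=g_{x_{t-1}}$ and $w_2=k_{\lfloor t/2\rfloor}$. So $c_3=\bar c$ with $c\in F_t$, whence $w_3=g_c$ and $z=c$. By $(*)$, $v=d_t$ and $z=x_t$.

*Case $u_4=k_t$, $t\ge1$.* Then $v=p_{t+1}$ and $u_0=p_{t-1}$. So $w_0$ is $k_{\lfloor(t-1)/2\rfloor}$ or a $p$-node. Three steps from a $p$-node lead to a $p$-node or to $\omega^+$, and these are unlabelled. Thus $w_3=k_{\lfloor(t+1)/2\rfloor}$ and $z=\tau_{\lfloor(t+1)/2\rfloor}$.

*Case $u_4=k_0$.* Then $v=p_1$ and $u_0=w_0=\omega^-$. The only labelled node reachable from $\omega^-$ in three steps is $k_0$. Thus $z=\tau_0$.

In each case $P(v,z)$ holds. ∎

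### 5.2 Two crossing lines

Let $\mathcal T_\times=\{\exists S^-\sqsubseteq\exists S,\ \exists P^-\sqsubseteq\exists P\}$. Identify $\Gamma$ with $\{1,\dots,L-2\}$, where $L=|\Gamma|+2$. We encode the run by the places where an $S$-walk $(\alpha_i)$ meets a $P$-walk $(\beta_i)$:
$$(D_t)\quad\alpha_{10t}=\beta_{Lt}\ \text{ and }\ \alpha_{10t+1}=\beta_{Lt+x_t};\qquad\quad(C_t)\quad\alpha_{5t+3}=\beta_{Lt+L-1}.$$
No $\alpha$-index and no $\beta$-index occurs twice in these equations.

Let the ABox $\mathcal B_x$ consist of the $S$-path $\alpha_0,\dots,\alpha_{10n-1}$ and the $P$-path $\beta_0,\dots,\beta_{Ln+L-1}$, glued according to $(D_t)$ for $t<n$ and $(C_t)$ for $t\le n$.

For $a,b,c\in\Gamma$ and $j\in\{3,8\}$, put
$$\begin{aligned}
\Lambda_c(v)&=\exists v'\ \ S(v,v')\wedge P^c(v,v'),\\
\Pi_{abj}(v,w)&=\exists u\ \ \Lambda_a(v)\wedge P^{2L-1}(v,w)\wedge S^j(u,w)\wedge\Lambda_b(u).
\end{aligned}$$

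Define a finite set $\Phi$ of formulas, in which all variables except $v$ are existentially quantified. If $F(a,b)=\{!_1,!_2\}$, include $\Pi_{abj}$ for both values of $j$. If $F(a,b)=\{c\}$, include, for both values of $j$,
$$\begin{aligned}
&\Pi_{abj}(v,w)\wedge S^{10}(v,y)\wedge P^{L}(v,z)\wedge y\ne z,\\
&\Pi_{abj}(v,w)\wedge S^{11}(v,y)\wedge P^{L+c}(v,z)\wedge y\ne z,\\
&\Pi_{abj}(v,w)\wedge S^{5}(w,y)\wedge P^{L}(w,z)\wedge y\ne z.
\end{aligned}$$

**Lemma 7.** If $x$ is accepted, then in every model of $\mathcal T_\times$ and $\mathcal B_x$ some formula of $\Phi$ holds somewhere. Otherwise there is a model in which $S$ and $P$ are permutations and no formula of $\Phi$ holds anywhere. It is finite if $x$ is rejected.

*Proof.* Suppose $x$ is accepted but no formula of $\Phi$ holds in some model. Extend both paths to infinite walks. Let $n\le t\le N$, and assume $(D_s)$ for $s<t$ and $(C_s)$ for $s\le t$. Then $\Pi_{abj}(\alpha_{10(t-1)},\alpha_{5t+3})$ holds for
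$$a=x_{t-1},\qquad b=x_{\lfloor t/2\rfloor},\qquad j=3+5(t\bmod2).$$
If $t<N$, the falsity of the three displayed formulas gives $(D_t)$ and $(C_{t+1})$. If $t=N$, then $\Pi_{abj}$ itself belongs to $\Phi$, a contradiction.

Now suppose $x$ is not accepted. Take an $S$-line $(\alpha_i)$ and a $P$-line $(\beta_i)$. Index them by $\mathbb Z$ if $N=\infty$, and by the integers modulo $10L(N+2)$ otherwise. Glue them according to $(D_t)$ for $t<N$ and $(C_t)$ for $t\le N$. Put a $P$-loop on each unglued $\alpha_i$ and an $S$-loop on each unglued $\beta_i$.

Then $S$ and $P$ are permutations. Each gluing not already in $\mathcal B_x$ involves an index outside the ranges used in $\mathcal B_x$, so UNA holds.

We claim that $\Lambda_c(v)$ implies $v=\alpha_{10t}$ and $c=x_t$ for some $t<N$. If $v$ is unglued, exactly one of $S(v)$ and $P^c(v)$ equals $v$, so $\Lambda_c(v)$ fails. If $v$ is glued and $S(v)=P^c(v)$, then $S(v)$ lies on both lines and is glued too. Glued $\alpha$-indices are $0,1,3$ or $8$ modulo $10$. Hence $v=\alpha_{10t}$ with $t<N$, and $(D_t)$ gives $c=x_t$.

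Consequently, any match of $\Pi_{abj}$ has, for some $1\le t\le N$,
$$v=\alpha_{10(t-1)},\qquad w=\alpha_{5t+3},\qquad u=\alpha_{10\lfloor t/2\rfloor},\qquad F(a,b)=F_t.$$
If $F_t\ne\emptyset$, then $(*)$ gives $t<N$ and $F_t=\{x_t\}$. Now $(D_t)$ and $(C_{t+1})$ force $y=z$ in all three formulas. ∎

We turn this union into one query using slots, following [4]. Let $Z$ be a new concept name. Let $\varphi_0(v),\dots,\varphi_h(v)$ list $\Phi$ together with the two formulas
$$\exists y\ S(v,y)\wedge Z(y),\qquad\exists y\ P(v,y)\wedge Z(y).$$
Note that $h\ge2$. Put
$$q_\times=\exists v_0,\dots,v_h\ \ \bigwedge_i\varphi_i(v_i)\wedge\bigwedge_{i<j}v_i\ne v_j.$$

**Lemma 8.** The pair $(\mathcal T_\times,q_\times)$ is hard. In the countermodels for (H2), every element has successors and predecessors under both $S$ and $P$.

*Proof.* Add to $\mathcal B_x$ a set $W$ of $h$ new individuals, with all possible $S$-, $P$- and $Z$-facts on $W$. Every $\varphi_i$ holds at every element of $W$. So $q_\times$ is true as soon as some $\varphi_i$ holds outside $W$: place the other $h$ variables $v_j$ on distinct elements of $W$.

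Let $x$ be accepted, and take any model. If an $S$- or $P$-edge enters $W$ from outside, one of the two added formulas holds outside $W$. Otherwise the complement of $W$ is itself a model of $\mathcal T_\times$ and $\mathcal B_x$, and Lemma 7 applies to it. This proves (H1).

For (H2), take the disjoint union of $W$ and the model from Lemma 7, with $Z$ true only on $W$. Each $\varphi_i$ is connected through its relational atoms, so it holds only in $W$. But $W$ does not contain $h+1$ distinct elements. ∎

## 6. Wild TBoxes

We prove Theorem 2(2) by transferring Lemmas 6 and 8 to $\mathcal T$. Assume that $T_1,T_2,T_3,Z$ do not occur in $\mathcal T$.

For role words $\sigma,\kappa$, let $q[\sigma,\kappa]$ result from $q$ by replacing $S(u,v)$ with $\sigma(u,v)$ and $P(u,v)$ with $\kappa(u,v)$. This does not change the number of inequalities. For an ABox or structure $\mathcal M$, let $\mathcal M[\sigma,\kappa]$ result from replacing each $S$-edge with a $\sigma$-path and each $P$-edge with a $\kappa$-path, through fresh *inner* elements.

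Conversely, for a structure $\mathcal I$, let $\mathcal I^\circ$ interpret $S$ and $P$ as the relations defined in $\mathcal I$ by $\sigma$ and $\kappa$. Then
$$\mathcal I\models\mathcal A[\sigma,\kappa]\ \Rightarrow\ \mathcal I^\circ\models\mathcal A,\qquad\quad
\mathcal I^\circ\models q\ \Leftrightarrow\ \mathcal I\models q[\sigma,\kappa].\tag{3}$$

For a cyclic role $R$, choose a cycle $R\to R_1\to\dots\to R_\ell=R$ and put $\sigma_R=R_1\dots R_\ell$. In a model of $\mathcal T$, every element of $\exists R^-$ starts a $\sigma_R$-walk, and every such walk ends in $\exists R^-$. By the definition of arcs, $R_1\ne R^-$ and consecutive letters of $\sigma_R$ are not mutually inverse. So an inner element of a $\sigma_R$-path has exactly two outgoing roles, with one neighbour for each.

### The branching case

Choose a cyclic $R$ and a role $U\in E(R)\setminus\{R^-,R_1\}$. Put $\sigma=\sigma_R$ and $\kappa=U$, and translate the query and ABoxes of Lemma 6. If $\mathcal I\models\mathcal T$, then $\mathcal I^\circ\models\mathcal T_0$. So (H1) follows from (3).

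For (H2), let $\mathcal M$ be the sorted countermodel. Assign *types* to the elements of $\mathcal M[\sigma,\kappa]$:

- nodes get $\mathrm{cl}(\exists R^-)$;
- tips get $\mathrm{cl}(\exists U^-)$;
- an inner element that its path enters by $V$ gets $\mathrm{cl}(\exists V^-)$;
- rows get $\emptyset$.

For each vertex $V$ of $G_{\mathcal T}$, add an element $f_V$ of type $\mathrm{cl}(\exists V^-)$. Give every element the concept names in its type. Whenever $\exists V$ is in the type of an element $e$ that has no outgoing $V$-edge in $\mathcal M[\sigma,\kappa]$, add $V(e,f_V)$. This applies to the new elements too.

Each element now satisfies exactly the basic concepts of $\mathcal T$ in its type. Every nonempty type is the closure of a satisfiable concept, so we have a model of $\mathcal T$. It is finite if $\mathcal M$ is.

Since $\mathcal M$ is sorted, no outgoing $R_1$-, $R^-$- or $U$-edge was added at a node, and no outgoing $U^-$-edge at a tip. No edge for either path role was added at an inner element. As $R_1,R^-,U$ are distinct, it follows that:

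- a $\sigma$-walk that starts or ends at a node represents an $S$-edge of $\mathcal M$;
- a $U$-edge that starts at a node or ends at a tip represents a $P$-edge of $\mathcal M$.

The variables in the $S$- and $P$-atoms of $q'$ split into node variables and tip variables, consistently with the sorts of $S$ and $P$. These atoms form a connected graph. A match of $q'[\sigma,\kappa]$ sends $c_1$ to a tip, because of the $T_1$-atom. Propagating from $c_1$ by the two facts above, we obtain a match of $q'$ in $\mathcal M$. No such match exists, so (H2) holds.

### The non-branching case

Now every cyclic $V$ has $E(V)=\{V^-,V'\}$, where $V'$ is its unique successor. The map $V\mapsto V'$ permutes the cyclic roles.

*For cyclic $V_1,V_2$, the sets $E(V_1)$ and $E(V_2)$ are equal or disjoint.* If $V_1^-\in E(V_2)$, transitivity gives $E(V_1)\subseteq E(V_2)$, so the sets are equal. The case $V_2^-\in E(V_1)$ is symmetric. If $V_1'=V_2'$, then $V_1=V_2$.

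Since $\mathcal T$ is wild, there are therefore compatible cyclic $R,Q$ with $E(R)\cap E(Q)=\emptyset$. Put $\sigma=\sigma_R$ and $\kappa=\sigma_Q$, and translate the query and ABoxes of Lemma 8. If $\mathcal I\models\mathcal T$, then $\mathcal I^\circ\models\mathcal T_\times$. So (H1) follows from (3).

For (H2), let $\mathcal M$ be the countermodel from Lemma 8. In $\mathcal M[\sigma,\kappa]$, assign the type $\mathrm{cl}(\exists R^-)\cup\mathrm{cl}(\exists Q^-)$ to the elements of $\mathcal M$. Assign types to inner elements as before, and add the concept names in all types. Each element already has exactly the outgoing roles in its type. Since $R$ and $Q$ are compatible, we obtain a model of $\mathcal T$, which is finite if $\mathcal M$ is.

The four roles $R^-,R',Q^-,Q'$ are distinct. Hence a $\sigma$-walk or $\kappa$-walk that starts or ends in $\mathcal M$ represents an $S$-edge or $P$-edge of $\mathcal M$, respectively.

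Consider a match of $q_\times[\sigma,\kappa]$. Each $\varphi_i$ has a variable that must be mapped into $\mathcal M$. For the two added formulas, it is the variable in $Z$. For a formula of $\Phi$, it is $v$, whose image has outgoing roles $R'\in E(R)$ and $Q'\in E(Q)$. That image cannot be inner: the outgoing roles of an inner element form a set $E(V)$ with $V$ cyclic, and such a set cannot meet both $E(R)$ and $E(Q)$.

Each $\varphi_i$ is connected, so propagation yields a match of $q_\times$ in $\mathcal M$. No such match exists. This proves (H2) and completes the proof of Theorem 2. ∎

## 7. Optimality

At least one inequality or negated atom is needed for undecidability, by [1]. The TBoxes of Theorem 1 are also as small as possible.

**Corollary 9.** Entailment is decidable in each of the following cases:

1. CQ$^{\ne}$, over TBoxes with at most one positive inclusion or at most one role name;
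2. CQ$^{\ne}$ without UNA, over TBoxes with at most two axioms;
3. CQ$^\neg$, over TBoxes with at most one axiom.

*Proof.* (1) At most one role name $R$ occurs on the right of a positive inclusion. So every cyclic role $V$ lies in $\{R,R^-\}$ and has $E(V)\subseteq\{R,R^-\}$. The TBox is tame, and Theorem 2(1) applies with or without UNA.

(2) If there is a negative inclusion, apply (1). Otherwise the one-element structure with all facts is a countermodel to every CQ containing an inequality. Plain CQs are covered by [1].

(3) If there is no negative inclusion, the structure with all facts on the individuals is a countermodel to every CQ containing a negated atom. If there is no positive inclusion, the named elements of any countermodel induce a countermodel, so a finite search suffices. ∎

Two questions remain open here. One is whether a single inequality also suffices for wild TBoxes that are not branching. The other is to classify TBoxes for safe negation, as Theorem 2 does for inequalities.
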